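\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quadratic characters and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moshchevitin, Murphy, and Shkredov on the number of fractions $a/p$ with bounded partial quotients.
The theory of growth and expansion in $SL_2(\F_p)$ is replaced by two elementary counts and one application of Weil's bound for the Legendre symbol.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is an incidence bound for modular hyperbolas, and its use in counting continued fractions with a given prime denominator.

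\subsection{The counting problem}

For a prime $p$, let $Z_M(p)$ be the set of $a\in\{1,\ldots,p-1\}$ for which no partial quotient of $a/p$ exceeds $M$.
Let $w_M$ be the Hausdorff dimension of the set of irrationals in $[0,1]$ with the same property.
The main theorem of Moshchevitin, Murphy, and Shkredov \cite{MMS} says that
\begin{equation}\label{eq:main}
|Z_M(p)|\ll_M p^{2w_M-1+\eps(1-w_M)}
\end{equation}
for every $\eps>0$ and every $M\geq M_0(\eps)$.

The set $Z_M(p)$ lies in a union of few intervals, and so does the set of its inverses modulo $p$.
The difficulty is to show that these two conditions are nearly independent when the intervals have length as small as $p^{\eps/2}$.

\subsection{Summary of results}

We prove the required independence, with an explicit power saving, in Theorem~\ref{thm:incidence} and Corollary~\ref{cor:popular}.
From it we obtain \eqref{eq:main} in full; see Theorem~\ref{thm:main}.
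The proof gives $M_0(\eps)=O(\eps^{-3})$, where the argument of \cite{MMS} gives $\exp(O(1/\eps))$.

\subsection{Methods}

The proof in \cite{MMS} runs the Bourgain--Gamburd machine \cite{BG}.
It needs Kesten's bound for random walks, Dickson's classification of subgroups, the non-commutative Balog--Szemer\'edi--Gowers theorem, Helfgott's product theorem \cite{Helfgott}, and iterated $\ell^2$-flattening.
The later treatments of arbitrarily short intervals that we know of \cite{MMS2,ShHyp,ShGirth,ShZar,Zhang} also rest on flattening and a product theorem.
We use none of these tools.
Besides basic linear algebra and continued fraction identities, we quote only Weil's bound for character sums in one variable, and the estimates of Hensley through which $w_M$ enters the problem.

The closest earlier argument is that of Blomer and Pascadi \cite[Section 1.4]{BP}, which builds on \cite{Pascadi}.
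They bound an operator norm by a trace, write the trace as a sum of Legendre symbols over words in $SL_2(\F_p)$, and apply H\"older's inequality and Weil's bound.
Section~\ref{sec:trace} has the same outline.
They estimate the sum for words of length four, and in our terms their main theorem requires intervals longer than $p^{5/12}$.

To treat intervals of length $p^{1/k}$ for every $k$, we must show that long words rarely share both their trace and their lower left entry.
This is the contribution of the present paper, and it has two steps.
A determinant identity reduces the question to one about first columns (Lemma~\ref{lem:collision}).
The recurrence for continuants then shows that, outside an event of small probability, the first column takes each value with probability well below $1/p$ (Theorem~\ref{thm:columns}).

\subsection{Notation}

Throughout, $p$ is an odd prime, $\chi$ is the Legendre symbol modulo $p$ with $\chi(0)=0$, and $[N]=\{1,\ldots,N\}$.
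We write $A\pm B$ for sum and difference sets, and $A^{-1}$ for the set of inverses of $A\subseteq\F_p^*$.
The constant implied by $\ll$ depends only on the parameters shown as subscripts.
Expectation is denoted by $\E$, and all measures are non-negative.

\subsection{Organization}

\begin{itemize}
\item Section~\ref{sec:incidence} states the incidence bound and derives a bound for popular products.
\item Section~\ref{sec:cf} deduces \eqref{eq:main}.
\item Section~\ref{sec:lft} states two results on random linear fractional transformations, and Section~\ref{sec:deduction} combines them to prove the incidence bound.
\item Sections~\ref{sec:trace} and \ref{sec:columns} prove these two results.
\end{itemize}

\section{Bounds for incidences and popular products}
\label{sec:incidence}

For the rest of the paper, $k\geq2$ is an integer and
\[
N=\big\lfloor (p/2)^{1/k}\big\rfloor,\qquad \delta_k=\frac1{12k^2(k+2)}.
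\]
Thus
\begin{equation}\label{eq:N}
2^{-k-1}p\leq N^k<p/2 .
\end{equation}
The following theorem is proved in Section~\ref{sec:deduction}.

\begin{thm}\label{thm:incidence}
For $Y\subseteq\F_p$, let $I(Y)$ be the number of solutions of
\[
(x+i)(y+j)=-1,\qquad x,y\in Y,\quad i,j\in[N].
\]
Then
\[
\left|\frac{I(Y)}{N^2}-\frac{|Y|^2}{p+1}\right|\ll_k |Y|\,p^{-\delta_k}.
\]
\end{thm}

Bounds of this kind are known.
In particular, the Bourgain--Gamburd machine gives a saving $N^{-\kappa}$ with a small absolute constant $\kappa>0$ \cite[Lemma 4]{MMS2}.
That is stronger for large $k$, but any power of $p$ suffices for \eqref{eq:main}.

\begin{cor}\label{cor:popular}
For every $A\subseteq\F_p^*$,
\[
|A\cap(-A^{-1})|\ll_k \frac{|A+[N]|^2}{p}+|A+[N]|\,p^{-\delta_k}.
\]
\end{cor}

\begin{proof}
Take $Y=A-[N]$, which is a translate of $A+[N]$.
Each choice of $a\in A\cap(-A^{-1})$ and $i,j\in[N]$ gives a different solution, with $x=a-i$ and $y=-a^{-1}-j$.
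Hence $|A\cap(-A^{-1})|\leq I(Y)/N^2$.
\end{proof}

\section{Application to continued fractions}
\label{sec:cf}

A rational number in $(0,1)$ has exactly one expansion $[0;b_1,\ldots,b_s]$ in positive integers with $b_s\geq2$, and these $b_j$ are its partial quotients.
It also has an expansion ending in $1$.
For either expansion, let $u_n/v_n=[0;b_1,\ldots,b_n]$ be the convergents in lowest terms, with $u_0/v_0=0/1$ and $v_{-1}=0$.
We use the standard facts \cite[Chapter X]{HW}
\begin{equation}\label{eq:cf}
v_n=b_nv_{n-1}+v_{n-2},\qquad u_nv_{n-1}-u_{n-1}v_n=\pm1,\qquad
\left|\frac{u_s}{v_s}-\frac{u_n}{v_n}\right|\leq\frac1{v_n^2}.
\end{equation}

\subsection{Zaremba's conjecture}

Zaremba conjectured that, for some absolute constant $M$, every integer $q\geq2$ is the denominator of a reduced fraction with partial quotients at most $M$.
Bourgain and Kontorovich \cite{BK} established this for a set of $q$ of density one.
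Proofs for all primes and for all $q$ appear in recent preprints of Shkredov \cite{ShZar} and Zhang \cite{Zhang}, respectively.
Our concern is with upper bounds.
Here Moshchevitin \cite{Mosh} showed that $|Z_M(p)|\ll_M p^{w_M}$, and \eqref{eq:main} brings the exponent close to the conjectured value $2w_M-1$.

\subsection{Fractions with bounded partial quotients}

Let $F_M(Q)$ be the set of rationals in $(0,1)$ with denominator at most $Q$ and partial quotients at most $M$.
As in \cite{MMS}, we use two estimates of Hensley \cite{Hensley1,Hensley2}: for $M\geq2$ and $Q\geq1$,
\begin{equation}\label{eq:hensley}
|F_M(Q)|\ll_M Q^{2w_M},\qquad 0<1-w_M\ll\frac1M .
\end{equation}

\subsection{The main theorem}

\begin{thm}[Moshchevitin, Murphy, and Shkredov]\label{thm:main}
For every $\eps>0$ there is an $M_0(\eps)$ such that
\[
|Z_M(p)|\ll_M p^{2w_M-1+\eps(1-w_M)}
\]
for all $M\geq M_0(\eps)$ and all primes $p$.
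\end{thm}

The reduction to Corollary~\ref{cor:popular} follows \cite{Mosh,MMS}.
Fix $M\geq2$.
Let $A\subseteq\F_p^*$ consist of the residues $\pm a$, where $1\leq a<p$ and $a/p$ has an expansion $[0;b_1,\ldots,b_s]$ with all $b_j\leq M$.
Here we allow $b_s=1$.
Clearly $|Z_M(p)|\leq|A|$.

\begin{lem}\label{lem:symmetry}
We have $A=-A^{-1}$.
\end{lem}

\begin{proof}
Let $a/p=[0;b_1,\ldots,b_s]$ with all $b_j\leq M$, so that $u_s=a$ and $v_s=p$.
By \eqref{eq:cf}, $av_{s-1}\equiv\pm1\pmod p$.
The recurrence in \eqref{eq:cf} gives $v_{s-1}/p=[0;b_s,\ldots,b_1]$, so both of the residues $\pm a^{-1}$ lie in $A$.
\end{proof}

\begin{lem}\label{lem:cover}
We have $|A+[N]|\ll_M N(p/N)^{w_M}$.
\end{lem}

\begin{proof}
Put $Q=\sqrt{p/N}$, so that $1\leq Q<p$.
Given $a/p=[0;b_1,\ldots,b_s]$ with all $b_j\leq M$, let $n\geq0$ be the largest index with $v_n\leq Q$.
Then $n<s$ and $Q<v_{n+1}\leq(M+1)v_n$.
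The fraction $r=[0;b_1,\ldots,b_n,2]$ lies in $F_M(3Q)$.
Both $r$ and $a/p$ are within $v_n^{-2}$ of $u_n/v_n$, so
\[
|a-pr|\leq 2p/v_n^2\leq2(M+1)^2N .
\]
Thus $A+[N]$ is covered by $2|F_M(3Q)|$ intervals, each containing $O(M^2N)$ residues.
Now apply \eqref{eq:hensley}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p$ is odd and $\eps\leq1$.
Let $k=\lceil2/\eps\rceil$ and $\theta=1-w_M$.
By \eqref{eq:hensley}, there is an $M_0=O(\eps^{-3})$ such that $\theta\leq\delta_k$ for all $M\geq M_0$.
Lemma~\ref{lem:cover} gives $|A+[N]|\ll_M p^{1-\theta+\theta/k}$.
By Lemma~\ref{lem:symmetry} and Corollary~\ref{cor:popular},
\[
|A|=|A\cap(-A^{-1})|\ll_{M,k} p^{1-2\theta+2\theta/k}+p^{1-\theta+\theta/k-\delta_k}\leq 2p^{1-2\theta+\eps\theta}.
\]
This is the stated exponent.
Since $\delta_k\geq\theta>0$, the integer $k$ is bounded in terms of $M$, so the implied constant may be taken to depend on $M$ alone.
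\end{proof}

\section{Bounds for random linear fractional transformations}
\label{sec:lft}

The group $G=SL_2(\F_p)$ acts on $\PP^1(\F_p)=\F_p\cup\{\infty\}$ by linear fractional transformations.
The matrices
\[
U_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
act by $x\mapsto x+b$ and $x\mapsto-1/x$.
For a real function $f$ on $\PP^1(\F_p)$, put $(\pi(g)f)(x)=f(g^{-1}x)$.
Each $\pi(g)$ is orthogonal for the inner product $\langle f,f'\rangle=\sum_xf(x)f'(x)$.
It fixes the constants and preserves the space $V$ of functions with sum zero.
\emph{All operator norms $\|\cdot\|$ and traces $\Tr$ are taken on $V$.}

Let $\xi$ be the difference of two independent uniform elements of $[N]$, and let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$.
Then $|\xi|<N$, and $\xi$ lies in any given residue class modulo $p$ with probability at most $1/N$.
Define
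\[
R=\frac1N\sum_{i=1}^N\pi(U_i),\qquad\text{so that}\qquad RR^*=\E\,\pi(U_\xi).
\]

Let $e_1$ be the first standard basis vector, so that $ge_1$ is the first column of $g$.
For a measure $\mu$ on $G$, put
\[
\pi(\mu)=\sum_g\mu(g)\pi(g),\qquad \rho(\mu)=\max_{v\in\F_p^2}\mu\{g\colon ge_1=v\}.
\]

\begin{thm}\label{thm:trace}
Let $\mu$ be a measure on $G$ of total mass at most $1$, and let $\rho=\rho(\mu)$.
Then
\[
\|\pi(\mu)R\|^2\ll_k p\rho+(p\rho)^{1/(2k)}.
\]
\end{thm}

This gives a saving once $\rho$ is well below $1/p$.
The threshold cannot be improved: the uniform probability measure on the upper triangular subgroup has $\rho=1/(p-1)$ and $\|\pi(\mu)R\|=1$.
The next theorem says that $k+1$ random steps pass the threshold.

\begin{thm}\label{thm:columns}
Let $\lambda$ be the distribution of $(U_{\xi_{k+1}}J)\cdots(U_{\xi_1}J)$ in $G$.
Then $\lambda=\mu+\mu'$ for measures $\mu$ and $\mu'$ satisfying
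\[
p\,\rho(\mu)\ll_k N^{-1/3},\qquad \mu'(G)\ll_k N^{-1/3}.
\]
\end{thm}

\section{Proof of Theorem~\ref{thm:incidence}}
\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Let
\[
T=R^*\pi(J)R=\frac1{N^2}\sum_{i,j\in[N]}\pi(U_{-j}JU_i).
\]
For $x,y\in\F_p$, the equation $(x+i)(y+j)=-1$ says that $U_{-j}JU_i$ maps $x$ to $y$.
Write $1_Y=|Y|/(p+1)+f$, where $f\in V$ and $\langle f,f\rangle\leq|Y|$.
Then
\[
\frac{I(Y)}{N^2}=\langle T1_Y,1_Y\rangle=\frac{|Y|^2}{p+1}+\langle Tf,f\rangle ,
\]
so it suffices to show that $\|T\|\ll_k p^{-\delta_k}$.

Since $J$ acts as an involution, $T$ is self-adjoint, and hence $\|T\|^{k+2}=\|T^{k+2}\|$.
With $\lambda=\mu+\mu'$ as in Theorem~\ref{thm:columns}, we have
\[
T^{k+2}=R^*\pi(J)\big(RR^*\pi(J)\big)^{k+1}R=R^*\pi(J)\pi(\lambda)R .
\]
As $\|R\|\leq1$, Theorems~\ref{thm:trace} and \ref{thm:columns} and \eqref{eq:N} give
\[
\|T\|^{k+2}\leq\|\pi(\mu)R\|+\mu'(G)\ll_k N^{-1/(12k)}\ll_k p^{-1/(12k^2)}. \qedhere
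\]
\end{proof}

\section{Proof of Theorem~\ref{thm:trace}}
\label{sec:trace}

Write $c(g)$ for the lower left entry of a matrix $g$ and $t(g)$ for its trace.
For $c,t\in\F_p$, define
\[
\nu(c,t)=\sum_{\substack{h,g\in G\\ c(h^{-1}g)=c,\ t(h^{-1}g)=t}}\mu(h)\mu(g),
\qquad
S(c,t)=\E\,\chi\big((t+\xi c)^2-4\big).
\]
We need a moment bound for each of these functions.
The first counts collisions on average over a family of projections, in the manner of Kaufman \cite{Kaufman}.

\begin{lem}\label{lem:collision}
We have $\sum_{c,t}\nu(c,t)^2\leq3\rho$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz in the variable $h$, the sum is at most the $\mu\times\mu\times\mu$ measure of the set of triples $(h,g,g')$ for which $h^{-1}g$ and $h^{-1}g'$ have the same lower left entry and the same trace.
For such a triple,
\[
h^{-1}(g-g')=\begin{pmatrix}\alpha&*\\0&-\alpha\end{pmatrix}
\]
with some $\alpha\in\F_p$.
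Taking determinants and first columns, we get
\[
\alpha^2=-\det(g-g'),\qquad (g-g')e_1=\alpha\,he_1 .
\]
If $\alpha=0$, then $g'e_1=ge_1$, so these triples have measure at most $\rho$.
If $\alpha\neq0$, then $g$ and $g'$ determine $\alpha$ up to sign, and hence determine $he_1$ up to sign.
These triples have measure at most $2\rho$.
\end{proof}

The second is the moment computation of Davenport and Erd\H{o}s \cite{DE} and Burgess \cite{Burgess}; the fourth moment of a sum like $S$ is treated in \cite{BP}.
It uses Weil's bound \cite[Theorem 5.41]{LN}: if $P\in\F_p[X]$ is monic of degree $d\geq1$ and is not the square of a polynomial, then
\begin{equation}\label{eq:weil}
\Big|\sum_{x\in\F_p}\chi(P(x))\Big|\leq(d-1)\sqrt p .
\end{equation}

\begin{lem}\label{lem:moment}
We have $\sum_{c\neq0}\sum_tS(c,t)^{2k}\ll_k p$.
\end{lem}

\begin{proof}
For $c\neq0$, the substitution $x=(t-2)/c$, $y=(t+2)/c$ is injective, and $(t+\xi c)^2-4=c^2(x+\xi)(y+\xi)$.
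The sum is therefore at most
\[
\sum_{x,y\in\F_p}\big(\E\,\chi(x+\xi)\chi(y+\xi)\big)^{2k}
=\E\bigg[\Big(\sum_{x\in\F_p}\chi\big((x+\xi_1)\cdots(x+\xi_{2k})\big)\Big)^2\bigg].
\]
The polynomial $(X+\xi_1)\cdots(X+\xi_{2k})$ is a square only if the $\xi_i$ can be split into $k$ pairs that agree modulo $p$.
This has probability at most $(2k)^kN^{-k}$.
Using the trivial bound in this case and \eqref{eq:weil} otherwise, we see that the expectation is at most
$(2k)^kN^{-k}p^2+4k^2p$.
By \eqref{eq:N}, this is $\ll_k p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Any operator $B$ on $V$ satisfies $\|B\|^2\leq\Tr(B^*B)$.
Hence
\begin{equation}\label{eq:trace}
\|\pi(\mu)R\|^2\leq\Tr\big(\pi(\mu)^*\pi(\mu)RR^*\big)=\sum_{h,g}\mu(h)\mu(g)\,\E\Tr\pi(h^{-1}gU_\xi).
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$, the trace $\Tr\pi(\gamma)$ is one less than the number of fixed points of $\gamma$ in $\PP^1(\F_p)$.
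The finite fixed points are the roots of $cx^2+(d-a)x-b$, and $\infty$ is fixed exactly when $c=0$.
Thus the trace equals $p$ if $\gamma=\pm\mathrm{Id}$ and is at most $1$ otherwise.
Since $(d-a)^2+4bc=t(\gamma)^2-4$, we also have
\begin{equation}\label{eq:character}
\Tr\pi(\gamma)=\chi\big(t(\gamma)^2-4\big)\qquad\text{if }c(\gamma)\neq0 .
\end{equation}

First consider the pairs $(h,g)$ with $c(h^{-1}g)=0$.
For these, $ge_1$ is a multiple of $he_1$, so they have measure at most $p\rho$.
The equality $h^{-1}gU_\xi=\pm\mathrm{Id}$ requires $ge_1=\pm he_1$, and such pairs have measure at most $2\rho$.
The contribution to \eqref{eq:trace} is therefore at most $p\rho+p\cdot2\rho=3p\rho$.

For any $\gamma$, we have $c(\gamma U_\xi)=c(\gamma)$ and $t(\gamma U_\xi)=t(\gamma)+\xi c(\gamma)$.
So by \eqref{eq:character}, the remaining pairs contribute
\[
\sigma=\sum_{c\neq0}\sum_t\nu(c,t)S(c,t).
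\]
Since $\nu$ has total mass at most $1$, H\"older's inequality and then Cauchy--Schwarz give
\[
|\sigma|^{2k}\leq\Big(\sum\nu\,|S|^k\Big)^2\leq\Big(\sum\nu^2\Big)\Big(\sum S^{2k}\Big),
\]
where the sums are over all $(c,t)$ with $c\neq0$.
By Lemmas~\ref{lem:collision} and \ref{lem:moment}, the right-hand side is $\ll_k p\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:columns}}
\label{sec:columns}

For $k$ steps the entries of the first column stay below $p/2$, so congruences between them are equalities, as in Margulis's girth argument \cite{Margulis}.
This reaches the threshold $1/p$.
The last step wraps around modulo $p$ and gains a further factor $N^{1/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
Define integers $x_{-1}=0$, $x_0=1$, and
\[
x_j=\xi_jx_{j-1}-x_{j-2}\qquad(1\leq j\leq k+1).
\]
Since $U_bJ=\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$, the first column of $(U_{\xi_{k+1}}J)\cdots(U_{\xi_1}J)$ is $(x_{k+1},x_k)$ modulo $p$.
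Put $H=N^{1/3}$.
Call an outcome $(\xi_1,\ldots,\xi_{k+1})$ \emph{good} if
\begin{enumerate}
\item[(i)] $|\xi_j|\geq3$ for $1\leq j\leq k$, and
\item[(ii)] $|mx_k-lp|>2|x_{k-1}|$ for all $m,l\in\Z$ with $1\leq m\leq H$.
\end{enumerate}
Let $\mu$ be the part of $\lambda$ that comes from good outcomes, and let $\mu'=\lambda-\mu$.

Suppose that (i) holds.
Since $|\xi_j|\leq N-1$, induction on $j$ gives
\begin{equation}\label{eq:growth}
2|x_{j-1}|<|x_j|\leq N|x_{j-1}|\qquad(1\leq j\leq k).
\end{equation}
In particular, $|x_{k-1}|<|x_k|\leq N^k<p/2$.
Moreover, for $1\leq j\leq k$, the integer nearest to $x_j/x_{j-1}$ is $\xi_j$, so the pair $(x_j,x_{j-1})$ determines $\xi_j$ and $x_{j-2}$.
Consequently,
\begin{equation}\label{eq:recover}
\text{under (i), the residues of $x_k$ and $x_{k-1}$ determine $\xi_1,\ldots,\xi_k$.}
\end{equation}

\emph{The bound for $\mu'(G)$.}
Condition (i) fails with probability at most $5k/N$.
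Suppose that (i) holds and (ii) fails for a pair $(m,l)$.
By \eqref{eq:growth}, $|l|p<(m+1)|x_k|<mp$, so $(m,l)$ is one of the at most $3H^2$ pairs with $1\leq m\leq H$ and $|l|\leq H$.
Fix such a pair, and fix $\xi_1,\ldots,\xi_{k-1}$ consistent with (i).
As $\xi_k$ varies, $mx_k-lp$ runs through an arithmetic progression with step $m|x_{k-1}|\geq|x_{k-1}|>0$.
At most five of its terms have absolute value at most $2|x_{k-1}|$.
Hence
\[
\mu'(G)\leq\frac{5k+15H^2}{N}\ll_k N^{-1/3}.
\]

\emph{The bound for $\rho(\mu)$.}
Let $(\xi_j)$ and $(\xi'_j)$ be distinct good outcomes with the same first column modulo $p$, labelled so that $|x'_{k-1}|\leq|x_{k-1}|$.
From $x_k\equiv x'_k$ and $x_{k+1}\equiv x'_{k+1}$ we get
\[
(\xi_{k+1}-\xi'_{k+1})\,x_k\equiv x_{k-1}-x'_{k-1}\pmod p .
\]
If $\xi_{k+1}=\xi'_{k+1}$, then $x_{k-1}\equiv x'_{k-1}$, and the two outcomes coincide by \eqref{eq:recover}.
So $\xi_{k+1}\neq\xi'_{k+1}$.
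The right-hand side has absolute value at most $2|x_{k-1}|$, so (ii) forces $|\xi_{k+1}-\xi'_{k+1}|>H$.

Thus the good outcomes with a given first column have last terms in $(-N,N)$ that are more than $H$ apart.
There are at most $2N/H+1\leq3N/H$ of them, and each has probability at most $N^{-k-1}$.
By \eqref{eq:N},
\[
p\,\rho(\mu)\leq\frac{3p}{HN^k}\ll_k N^{-1/3}. \qedhere
\]
\end{proof}

\end{document}
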